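# Deciding isomorphism and Pólya equivalence of constructible species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equivalence problems for combinatorial species specified by recursive equations over sums, products, sets and cycles. Clemente showed that one can decide whether two *strongly constructible* species have the same number of labelled structures of every size. Labelled counts ignore symmetry, and we decide equivalences that take it into account.

Our main results are that, for the same class, both *isomorphism* and *equality of cycle index series* are decidable. The first problem asks whether an identity has a natural bijective proof. The second asks whether all Pólya counts of coloured structures agree, and it amounts to identity testing for recursively defined plethystic expressions. We also decide equality of *unlabelled* counts when the symmetric constructors have bounded arity.

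The generating series involved satisfy equations that relate $y(x)$ to $y(x^2),y(x^3),\dots$, and they need not satisfy any algebraic differential equation. Our main tool is a zeroness algorithm for nonlinear Mahler systems in any number of bases and variables. It searches for a finite certificate, whose existence follows from the Artin–Rees property of a skew polynomial ring. The infinitely many substitutions caused by unbounded sets and cycles are then eliminated by a fixed point computation on vector spaces.

## 1 Introduction

### 1.1 Motivation and context

**Species and their equivalences.** Joyal's species [9, 2] describe families of finite structures together with the action of relabellings. Recursive specifications of species are the input language of the symbolic method [8, 12]. There are four classical ways of comparing two species $F,G$.

- They are *isomorphic* if there are bijections $F[U]\to G[U]$ that commute with relabelling. This is the standard notion of equality of species.
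- They are *Pólya equivalent* if their cycle index series $Z_F,Z_G$ coincide. Equivalently, for every distribution of colours they have the same number of unlabelled coloured structures [14, 2].
- They are *multiplicity equivalent* if they have the same labelled counts.
- They are *unlabelled equivalent* if they have the same unlabelled counts.

Isomorphism implies Pólya equivalence, which implies the other two. None of these implications can be reversed. The species $X^3+2\,\mathsf{SET}_3$ and $2X\cdot\mathsf{SET}_2+\mathsf{CYC}_3$ are Pólya equivalent but not isomorphic. Permutations and linear orders are multiplicity equivalent, and $X^2$ and $\mathsf{SET}_2$ are unlabelled equivalent, but neither pair is Pólya equivalent.

**Pólya operators.** Clemente [5] decides multiplicity equivalence by showing that exponential generating series are *constructible differentially finite* (CDF) [3, 4]. This route is closed once symmetries matter. For example, the numbers of unlabelled rooted trees, and of those with at most three children per node, are given by

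$$y(x)=x\exp\sum_{n\ge1}\frac{y(x^n)}{n},\qquad y(x)=1+x\cdot\frac{y(x)^3+3y(x)y(x^2)+2y(x^3)}{6}.$$

Already the solution of $y(x)=x+y(x^2)$ satisfies no algebraic differential equation [11]. Cycle index series moreover have infinitely many variables.

### 1.2 Contributions

We work with the strongly constructible species of [5], recalled below.

**Theorem 1.** *Isomorphism of strongly constructible species is decidable.*

**Theorem 2.** *Pólya equivalence of strongly constructible species is decidable.*

A species is *bounded constructible* if it is built in the same way from finite species with arbitrary symmetry groups, in place of $\mathsf{SET}$ and $\mathsf{CYC}$. Recursion is unrestricted, so this class contains sequences and unordered trees of bounded degree.

**Theorem 3.** *Unlabelled equivalence of bounded constructible species is decidable.*

Theorems 2 and 3 rest on a result about functional equations. A *Mahler system* defines a tuple of series $y$ in terms of the variables and of finitely many substitutions $y(x^n)$, through a polynomial or CDF right-hand side (see §2.2).

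**Theorem 4.** *The zeroness problem for Mahler systems is decidable.*

In §2 we give a normal form for specifications. Theorem 1 is proved in §3, Theorems 3 and 4 in §4, and Theorem 2 in §5.

We obtain no complexity bounds, and we do not decide unlabelled equivalence with unbounded sets and cycles. Nor do we settle two other problems discussed in [5], namely computing invariant ideals and deciding equivalence of unambiguous context-free grammars.

### 1.3 Related works

The closest work is [5], whose closure properties and zeroness algorithm for CDF series we use. Another approach to labelled counts is given by differential tree automata [1]. We know of no earlier decision procedure for the three finer or unlabelled equivalences above on recursive specifications.

Our algebraic setting is Yeh's ring of species [17]. The operators $\mathsf e_n$ of §2 are, up to a scalar, Labelle's combinatorial power sums [10]. Computing a linear span as a least fixed point is familiar from weighted tree automata [16].

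Multiplicity estimates for Mahler functions in one base are classical [11]. Linear equations in two bases are studied in [15]. With two commuting shifts, even solvability of polynomial difference equations in sequences is undecidable [13], so Theorem 4 has to use the fact that the substitutions raise orders. Its proof borrows characteristic sets from difference algebra [6], and the use of an indicial equation from zero tests for differentially algebraic series [7].

**Preliminaries.** A tuple of power series over $\mathbb Q$ in finitely many variables is *CDF* if it extends to a tuple whose partial derivatives are polynomials in that tuple and the variables. It is represented by these polynomials and its constant terms. A subset of $\mathbb N^d$ is *regular* if it is a Boolean combination of conditions $n_j=c$ and $n_j\equiv c \pmod r$. Equivalently, it is a union of fibres of a homomorphism to a finite commutative monoid. A system $y=\Phi(x,y)$ is *well posed* if $\Phi(0)=0$ and $\partial_y\Phi(0)$ is nilpotent. A composition is *strong* if series with a nonzero constant term are substituted only for variables in which the outer series is polynomial.

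**Fact 5** ([5, §3]). *CDF series are effectively closed under ring operations, strong composition, restriction of the support to a regular set, and taking the solution with $y(0)=0$ of a well-posed system. Their zeroness problem is decidable.*

Species have finitely many sorts. The *strongly constructible* ones are generated from $0$, $1$, $X_j$, $\mathsf{SET}$, $\mathsf{CYC}$ by sum, product, strong composition, regular cardinality restriction, and canonical solution of well-posed systems [5, §4]. Substituting a constant for a sort has its usual meaning of forgetting labels [12]. We write $\mathsf{SET}_n,\mathsf{CYC}_n$ for the restrictions to size $n$.

Every species is a unique sum of *molecules*, which correspond to permutation groups on sorted finite sets. Every molecule is a unique product of *atoms* [17]. We use three complete graded rings.

- $\mathcal B$ consists of the formal rational combinations of molecules. It is the power series ring in the atoms. Two species are isomorphic iff they are equal in $\mathcal B$.
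- $\Lambda=\mathbb Q[[p_{n,j}]]$, with $\deg p_{n,j}=n$, contains the cycle index series.
- $\mathbb Q[[x_1,\dots,x_d]]$ contains the unlabelled generating series.

They are linked by the homomorphisms $F\mapsto Z_F$ and $p_{n,j}\mapsto x_j^n$. We also write $x_j$ for $X_j$ and for $p_{1,j}$. In each ring, $\operatorname{ord}$ denotes the least degree of a nonzero term, and $\mathfrak m$ is the ideal of elements of positive order. The *Adams operator* $\psi_n$ is the endomorphism $p_{i,j}\mapsto p_{ni,j}$ of $\Lambda$, or $x_j\mapsto x_j^n$ of $\mathbb Q[[x]]$.

## 2 Plethystic systems

### 2.1 Additive operators

We first express sets and cycles through $\exp$, $\log$ and linear operators. Define one-sorted elements $\mathsf e_n,\mathsf c_n\in\mathcal B$, homogeneous of degree $n$, by

$$\log\mathsf{SET}=\sum_{n\ge1}\mathsf e_n,\qquad \mathsf{CYC}_m=\sum_{ne=m}\frac1e\,\mathsf c_n\circ X^e. \tag{1}$$

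Thus $\mathsf e_1=\mathsf c_1=X$ and $\mathsf e_2=\mathsf c_2=\mathsf{SET}_2-X^2/2$.

**Lemma 6 (Additivity).** *If $\mathsf a$ is $\mathsf e_n$ or $\mathsf c_n$, then $\mathsf a\circ(X+Y)=\mathsf a\circ X+\mathsf a\circ Y$.*

*Proof.* For $\mathsf e_n$, take logarithms in $\mathsf{SET}\circ(X+Y)=\mathsf{SET}(X)\,\mathsf{SET}(Y)$.

For $\mathsf c_n$, let $w$ range over the Lyndon words in $X,Y$, read as products. The pattern of sorts around a cycle is a power of a unique such word. Hence $\mathsf{CYC}\circ(X+Y)=\sum_w\mathsf{CYC}\circ w$. Let $T_n$ be the linear map sending each monomial $M$ in $X,Y$ to $\mathsf c_n\circ M$. Witt's identity $\sum_{w,e}w^e/e=\sum_e(X+Y)^e/e$ and (1) give

$$\sum_{ne=m}\frac1e\,\mathsf c_n\circ(X+Y)^e=\mathsf{CYC}_m\circ(X+Y)=\sum_{ne=m}\frac1e\,T_n\big((X+Y)^e\big).$$

By induction on $m$, the terms with $n<m$ agree. So the terms with $n=m$ agree too, which is the claim. ∎

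We regard $\mathsf a$ as the continuous linear operator on $\mathcal B$ that sends a molecule $M$ to $\mathsf a\circ M$. By Lemma 6, $\mathsf a(F)=\mathsf a\circ F$ for every species $F$. By associativity of composition, these operators commute with substitution of species. Equation (1) becomes

$$\mathsf{SET}=\exp\sum_{n\ge1}\mathsf e_n(X),\qquad \mathsf{CYC}=\sum_{n\ge1}\mathsf c_n\Big(\log\frac1{1-X}\Big). \tag{2}$$

By the standard formulas for $Z_{\mathsf{SET}}$ and $Z_{\mathsf{CYC}}$, on cycle index series $\mathsf e_n$ acts as $\psi_n/n$ and $\mathsf c_n$ acts as $\varphi(n)\psi_n/n$. Here $\varphi$ is Euler's function.

### 2.2 Syntax and semantics

A *plethystic system* over $\mathcal B$ has the form

$$y=\Phi(x,\mathcal L_1y,\dots,\mathcal L_my). \tag{3}$$

Here $y$ is a $k$-tuple, $\Phi$ is CDF with $\Phi(0)=0$, and each $\mathcal L_i$ is $\sum_{n\in S}\mathsf e_n$ or $\sum_{n\in S}\mathsf c_n$ for an ultimately periodic set $S\subseteq\{2,3,\dots\}$. The operators at least double orders, so there is a unique solution in $\mathfrak m^k$. Taking cycle indices gives a plethystic system over $\Lambda$.

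A *Mahler system*, over $\Lambda$ or $\mathbb Q[[x]]$, is a system (3) whose operators are $\psi_n$, for $n$ in a finite subset of $\{2,3,\dots\}$. We also allow $\Phi$ to depend on $y$ itself in a well-posed way, since Fact 5 removes this dependence.

A system *presents* $F$ if $F$ is a given constant plus a component of the solution. The *zeroness problem* asks whether $y_1=0$. Equality of two presented elements reduces to it.

**Example 7.** By (2), the species of rooted trees satisfies $y=x\exp(y+\mathcal Ly)$ with $\mathcal L=\sum_{n\ge2}\mathsf e_n$. It is presented by $y=C(xe^{\mathcal Ly})$, where $C$ is the CDF series with $C=xe^C$.

**Lemma 8 (Presentation).** *Every strongly constructible species is effectively presented by a plethystic system over $\mathcal B$. The cycle index of every bounded constructible species is effectively presented by a Mahler system over $\Lambda$.*

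The proof is a structural induction, given in Appendix A.

## 3 Isomorphism

The *basic operators* are $\mathsf e_n$ for $n\ge2$ and $\mathsf c_n$ for $n\ge3$. We show that they satisfy no identities beyond linearity.

### 3.1 Independence of the basic operators

**Lemma 9.** *As $M\neq1$ ranges over molecules, the species $\mathsf{SET}_n\circ M$ for $n\ge2$ and $\mathsf{CYC}_n\circ M$ for $n\ge3$ are pairwise distinct atoms.*

*Proof.* Let $H$ be the permutation group of $M$. The group of the composite is $G=H^n\rtimes K$, acting on $n$ copies of the domain of $H$. Here $K$ is cyclic of order $n\ge2$, or symmetric of degree $n\ge3$.

Suppose that $G=G_1\times G_2$ along a partition of the points into two nonempty invariant sets. Each set meets every copy. Elements of $G_1$ fix the second set pointwise, so they preserve every copy, and the same holds for $G_2$. This contradicts $K\ne1$. So the composite is an atom.

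We now recover $K$ and $H^n$ from $G$. If $K$ is cyclic, the elements with a fixed point generate exactly $H^n$, a subgroup of index $n$. If $K$ is symmetric, they generate $G$. This distinguishes the two cases and settles the first.

In the symmetric case, fix an orbit $O$ of $G$. The copies cut $O$ into $n$ parts. Suppose a class $C$ of a $G$-invariant partition of $O$ meets two parts. The factor $H$ acting on one of these parts fixes a point of $C$, so it preserves $C$. Thus $C$ contains every part that it meets. Since the symmetric group is primitive, $C=O$. The $n$ parts therefore form the unique coarsest proper invariant partition of $O$, and $H^n$ is the kernel of the action on them.

In both cases $G$ determines $K$ and the molecule $M^n$. By unique factorisation it determines $M$. ∎

By splitting the sets $S$ into Boolean cells, we may assume that the $\mathcal L_i$ in (3) are sums over pairwise disjoint nonempty sets of basic operators.

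**Lemma 10 (Independence).** *If $b_1,\dots,b_r\in\mathfrak m$ are linearly independent, then no nonzero power series vanishes on the family of all $x_j$ and $\mathcal L_ib_l$.*

*Proof.* Consider linear parts with respect to the atoms. The linear part of $\mathsf e_n(M)$ is $\mathsf{SET}_n\circ M$. By (1), that of $\mathsf c_n(M)$ is $\mathsf{CYC}_n\circ M$ plus a combination of the atoms $\mathsf{CYC}_{n/e}\circ M^e$ with $1<e<n$.

By Lemma 9, the linear parts of the $x_j$ and of all $\mathsf a(M)$, with $\mathsf a$ basic, form a unitriangular system in each degree. Hence the given family has linearly independent linear parts. They stay independent when all but a suitable finite set of atoms are set to zero. The formal inverse function theorem concludes the proof. ∎

### 3.2 The algorithm

Let $V\subseteq\mathbb Q^k$ be a subspace, and let the columns of $B$ be a basis of $V$. Define $\Theta(V)$ as the span of the coefficient vectors of the CDF tuple

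$$\Phi(x,B\xi_1,\dots,B\xi_m),$$

where the $\xi_i$ are tuples of fresh variables. The map $\Theta$ is monotone. It is also computable: compute the linear relations among longer and longer truncations of the tuple, until Fact 5 confirms a basis of them.

**Lemma 11.** *The span $V$ of the coefficient vectors of the solution $y$ of (3) is the least fixed point of $\Theta$.*

*Proof.* Write $y=Bb$ with $b$ linearly independent. Then $y=\Phi(x,B\mathcal L_1b,\dots,B\mathcal L_mb)$. By Lemma 10, this tuple has the same linear relations as $\Phi(x,B\xi_1,\dots,B\xi_m)$. Hence $\Theta(V)=V$.

Now let $\Theta(V')\subseteq V'$, and suppose that the coefficients of $y$ in degrees below $n$ lie in $V'$. Then those of each $\mathcal L_iy$ in degrees up to $n$ lie in $V'$. By (3), those of $y$ in degree $n$ lie in $\Theta(V')\subseteq V'$. By induction, $V\subseteq V'$. ∎

*Proof of Theorem 1.* By Lemma 8 it suffices to decide zeroness of (3). The chain $0\subseteq\Theta(0)\subseteq\Theta^2(0)\subseteq\cdots$ reaches $V$ within $k$ steps. We have $y_1=0$ iff the first coordinate vanishes on $V$. ∎

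**Example 12.** Consider the identity $\mathsf{CYC}(X+Y)=\mathsf{CYC}(X)+\mathsf{CYC}(Y\cdot\mathsf{SEQ}(X))$. Let $y_2,y_3,y_4$ be the three logarithms given by (2). With $\mathcal L=\sum_{n\ge2}\mathsf c_n$, the difference of the two sides is

$$y_1=(y_2-y_3-y_4)+\mathcal L(y_2-y_3-y_4).$$

The space $\Theta(0)$ is defined by $y_1=0$ and $y_2=y_3+y_4$. It is already a fixed point, so the two species are isomorphic.

## 4 Mahler systems and unlabelled enumeration

Adams operators are not independent in the above sense, since they are multiplicative and commute with each other. We therefore use a different method. Nonzeroness is witnessed by a coefficient, and we show that zeroness is witnessed by a finite certificate.

**Preliminaries.** Let $R$ be $\Lambda$ or $\mathbb Q[[x]]$. Let $\theta$ be the derivation that multiplies terms of degree $i$ by $i$, so that $\theta\psi_n=n\psi_n\theta$. Fix a Mahler system with operators $\psi_n$, $n\in S$. Let $Q$ be the set of primes dividing an element of $S$, and let $G\cong\mathbb N^Q$ be the multiplicative monoid that they generate.

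Extend $\Phi$ to a tuple containing the variables $x$ and witnessing that $\Phi$ is CDF. Let $z\in R^e$ be its value at $(x,(\psi_ny)_{n\in S})$, with $z_1=y_1$. The coefficients of $z$ are computable. The chain rule gives

$$\theta z=b+\sum_{n\in S}A_n\,\theta\psi_nz, \tag{4}$$

where the entries of $b$ and $A_n$ are known polynomials in the $\psi_nz$, $n\in G$.

Let $\mathcal A=\mathbb Q[Z_{n,i}: n\in G,\ i\le e]$. Let $\Omega$ be the free $\mathcal A$-module on the differentials $dZ_{n,i}$ and one further symbol $\tau$. The monoid $G$ acts by

$$\psi_nZ_{m,i}=Z_{nm,i},\qquad \psi_n\,dZ_{m,i}=dZ_{nm,i},\qquad \psi_n\tau=n\tau.$$

Define an evaluation $\operatorname{ev}$ on $\mathcal A$ and $\Omega$ by $Z_{n,i}\mapsto\psi_nz_i$, $dZ_{n,i}\mapsto\theta\psi_nz_i$ and $\tau\mapsto1$. Then

$$\operatorname{ev}(dg)=\theta\operatorname{ev}(g),\qquad \operatorname{ev}(\psi_n\omega)=n\,\psi_n\operatorname{ev}(\omega).$$

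Equation (4) says that the components $\rho_1,\dots,\rho_e$ of the form $\rho=dZ_1-b\tau-\sum_nA_n\,dZ_n$ evaluate to zero.

### 4.1 Certificates

A *certificate* consists of polynomials $s_1,\dots,s_m,h\in\mathcal A$, with $s_1=Z_{1,1}$ and $\operatorname{ev}(h)\ne0$, together with explicit expressions witnessing that, for every $j$,

$$h\,ds_j\ \in\ \sum_{n>1,\,l}\mathcal A\,\psi_n(ds_l)\;+\;\sum_{n,\,i}\mathcal A\,\psi_n\rho_i\;+\;\sum_{n,\,l}\psi_n(s_l)\,\Omega. \tag{5}$$

Certificates can be enumerated, because $\operatorname{ev}(h)\neq0$ is semidecidable. To use them we need a bound for linear differential systems.

**Lemma 13 (Indicial bound).** *Given $h\in R\setminus\{0\}$ and $A\in R^{m\times m}$ with computable coefficients, one can compute $c,L\in\mathbb N$ such that every $\sigma\in R^m$ of finite order $\ell\ge L$ satisfies $\operatorname{ord}(h\theta\sigma-A\sigma)\le\ell+c$.*

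*Proof.* Mark degrees by a variable $T$. This embeds $R$ in $\mathbb F[[T]]$, where $\mathbb F$ is the field of rational functions in the generators of $R$, and $\theta$ becomes $T\partial_T$.

Let $\nu$ be an indeterminate, and apply $h\theta-A$ to $T^\nu\sum_i\sigma_iT^i$. The vanishing of the coefficients of $T^\nu,\dots,T^{\nu+c}$ is a linear system $E_c$ in $\sigma_0,\dots,\sigma_c$ over $\mathbb F[\nu]$. We claim that, for some $c$, this system forces $\sigma_0=0$ over $\mathbb F(\nu)$.

Suppose not. The solution spaces are finite-dimensional, so their projections stabilise, and all the $E_c$ have a common solution with $\sigma_0\ne0$. Take copies of it for independent indeterminates $\nu_0,\dots,\nu_m$. We obtain nonzero vectors $\sigma^{(0)},\dots,\sigma^{(m)}$ over $\mathbb F(\nu_0,\dots,\nu_m)((T))$ with

$$\nabla\sigma^{(i)}=-\nu_i\sigma^{(i)},\qquad \nabla=\theta-A/h.$$

Choose a shortest linear relation $\sum a_i\sigma^{(i)}=0$, with some $a_j=1$. It has at least two terms. Applying $\nabla$ and using minimality gives $\theta a_i=(\nu_i-\nu_j)a_i$. For $i\ne j$ with $a_i\neq0$, the lowest term of this equation shows that $\nu_i-\nu_j$ is an integer. This is a contradiction.

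So we can find $c$ by search. Gaussian elimination gives a nonzero $\delta\in\mathbb F[\nu]$ such that each component of $\delta(\nu)\sigma_0$ is an $\mathbb F[\nu]$-combination of the equations of $E_c$. Take $L$ larger than all integer roots of $\delta$, and specialise $\nu=\ell$. ∎

**Lemma 14 (Soundness).** *Given a certificate, one can decide whether all $\operatorname{ev}(s_j)$ are zero.*

*Proof.* Suppose that $\sigma=(\operatorname{ev}s_j)_j$ is nonzero, of order $\ell$. Evaluate (5). The second sum vanishes. The first sum, and the terms with $n>1$ in the third, have order at least $2\ell$. Thus

$$\operatorname{ord}(h\theta\sigma-A\sigma)\ge2\ell,$$

where $h$ stands for $\operatorname{ev}(h)$ and the matrix $A$ comes from the terms with $n=1$. Lemma 13 gives $\ell\le\max(L,c)$. It suffices to inspect $\sigma$ up to this degree. ∎

### 4.2 Existence of certificates

Let $P\subseteq\mathcal A$ be the kernel of $\operatorname{ev}$. It is prime. The $\psi_n$ are injective on $R$, so they act on the fraction field $K$ of $\mathcal A/P$.

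**Lemma 15.** *There is a finite set $\mathcal S\subseteq P$ such that, for every $g\in P$, some $h\notin P$ has $hg$ in the ideal generated by the $\psi_ns$, with $n\in G$ and $s\in\mathcal S$.*

*Proof.* Order the variables $Z_{n,i}$ by $n$ and then by $i$. Shifts preserve this order. Call a variable *dependent* if its value is algebraic over the values of the smaller ones. Shifts of dependent variables are dependent. By Dickson's lemma, all dependent variables are shifts of finitely many of them.

For each of these, say $Z$, clear denominators in its minimal polynomial. This gives $s\in P$ with largest variable $Z$ and $\partial s/\partial Z\notin P$. Let $\mathcal S$ consist of these polynomials.

Let $\mathcal A_0$ be the polynomial ring on a finite initial segment of the variables that contains those of $g$. The height of $P_0=P\cap\mathcal A_0$ is the number of dependent variables in the segment. For each of them choose a shift of an element of $\mathcal S$ that has it as largest variable. The Jacobian matrix of these shifts with respect to the dependent variables is triangular, with diagonal entries outside $P$. They therefore form a regular system of parameters of $(\mathcal A_0)_{P_0}$, and so generate its maximal ideal. ∎

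Let $\mathcal R=\bigoplus_{n\in G}K\psi_n$ be the skew polynomial ring, with $\psi_na=\psi_n(a)\psi_n$. Let $\mathfrak n$ be the ideal spanned by the $\psi_n$ with $n>1$.

**Lemma 16 (Artin–Rees).** *If $M$ is a finitely generated left $\mathcal R$-module with $M=\mathfrak nM$, then $N=\mathfrak nN$ for every submodule $N$.*

*Proof.* A skew polynomial ring over a field, with finitely many commuting variables, is left Noetherian. Indeed, the leading exponents of a left ideal form an upward closed set, and Dickson's lemma applies.

The Rees ring $\bigoplus_j\mathfrak n^jT^j$ is a quotient of such a ring, with generators $\psi_q$ and $\psi_qT$ for $q\in Q$. Since $M=\mathfrak nM$, the module $\bigoplus_jMT^j$ is finitely generated over it. Hence the submodule $\bigoplus_jNT^j$ is generated in degrees at most some $j_0$. In degree $j_0+1$ this gives $N\subseteq\mathfrak nN$. ∎

**Lemma 17 (Completeness).** *If $y_1=0$, there is a certificate with all $s_j$ in $P$.*

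*Proof.* Let $s_1=Z_{1,1}$, and let $s_2,\dots,s_m$ list the set $\mathcal S$ of Lemma 15. The space $(K\otimes_{\mathcal A}\Omega)/K\tau$ is the free left $\mathcal R$-module on $dZ_{1,1},\dots,dZ_{1,e}$. Let $M$ be its quotient by the submodule generated by the $\rho_i$.

In $M$ we have $dZ_1=\sum_{n\in S}A_n\psi_n\,dZ_1$, so $M=\mathfrak nM$. Apply Lemma 16 to the submodule generated by the $ds_j$. It shows that, in $M$, each $ds_j$ is a $K$-combination of the $\psi_n(ds_l)$ with $n>1$.

Clear denominators. We obtain $h\notin P$ such that $h\,ds_j$ is an element of the first two sums of (5), plus a remainder in $a_j\tau+P\Omega$ with $a_j\in\mathcal A$. Every term other than $a_j\tau$ evaluates to zero, so $a_j\in P$. The remainder thus lies in $P\Omega$. By Lemma 15, multiplying by one more element outside $P$ puts it in the third sum of (5). ∎

*Proof of Theorem 4.* Run two searches in parallel. One looks for a nonzero coefficient of $y_1$. The other looks for a certificate with all $\operatorname{ev}(s_j)=0$, using Lemma 14. Success of the second implies $y_1=0$. By Lemma 17, one of the two succeeds. ∎

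*Proof of Theorem 3.* Apply Lemma 8 and specialise $p_{n,j}\mapsto x_j^n$. This map commutes with the $\psi_n$, so it yields Mahler systems for the unlabelled generating series. Now apply Theorem 4. ∎

## 5 Cycle index series

We now decide zeroness of plethystic systems over $\Lambda$. Their operators involve infinitely many primes, so §4 does not apply directly. They also commute, so the independence used in §3 fails. We first collect consecutive linear operators into a single matrix. After this step, the large primes will act independently at the different nodes of a derivation tree.

### 5.1 Separating the large primes

Let $r$ be a common period of the sets $S$ in the system. Let $Q$ be a finite set of primes containing the prime factors of $r$ and of the finitely many exceptions to periodicity. Put $t_q=\psi_q$ for $q\in Q$, and $t=(t_q)_{q\in Q}$. For each unit $b$ modulo $r$, put

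$$\lambda_{b,1}=\sum_n\frac1n\,\psi_n,\qquad \lambda_{b,2}=\sum_n\frac{\varphi(n)}n\,\psi_n,$$

where $n>1$ ranges over the integers congruent to $b$ with no prime factor in $Q$. Let $\lambda$ be the tuple of these operators.

Every operator of the system is a computable rational function of $(t,\lambda)$ that vanishes at the origin. To see this, write $n=gn'$, where $g$ is a product of primes in $Q$ and $n'$ is coprime to them. The weights $1/n$ and $\varphi(n)/n$ are multiplicative. Group the terms by the class of $n'$ modulo $r$. The sums over $g$ that remain are rational in $t$, since the weight of $q^i$ is geometric for $i\geq1$ and $q^i\bmod r$ is ultimately periodic.

Write $\mathcal Ly$ for the list of all $\mathcal L_iy$, and put $v=(y,x,\mathcal Ly)$. Split off the linear part of $\Phi$, so that $y=Cx+C'\mathcal Ly+\Psi(v)$ with $\Psi$ of order at least two. Inverting $1-C'\mathcal L$ gives

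$$v=\mathcal G\,z,\qquad z=(x,\Psi(v)). \tag{6}$$

Here $\mathcal G$ is a computable matrix of rational functions of $(t,\lambda)$, regular at the origin. Expand it as $\mathcal G=\sum_\alpha\mathcal G_\alpha(t)\lambda^\alpha$.

**Transforms.** Let $I$ be a nonempty finite set with a colouring $c$ by sorts. For $f\in\Lambda$, define the formal multiple Dirichlet series

$$f_I=\sum_{(n_i)_{i\in I}}\Big(\prod_{i\in I}\frac{\partial}{\partial p_{n_i,c(i)}}\,f\Big)(0)\ \prod_{i\in I}n_i^{-s_i}.$$

It is a power series in the variables $t_{i,p}=p^{-s_i}$, for $i\in I$ and $p$ prime. An element $f\in\mathfrak m$ is zero iff all $f_I$ are zero. Moreover,

$$(\psi_nf)_I=n^{-s_I}f_I,\qquad s_I=\sum_{i\in I}s_i.$$

Write $t_I$ and $\lambda_I$ for the results of replacing $\psi_n$ by $n^{-s_I}$ in $t$ and $\lambda$, and put $t_i=t_{\{i\}}$. For a singleton, $z_{\{i\}}$ is the unit vector of colour $c(i)$. By Faà di Bruno's formula, (6) becomes

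$$v_I=\mathcal G(t_I,\lambda_I)\,z_I,\qquad z_I=\Big(0,\ \sum_\pi\Psi^{(|\pi|)}(v_J:J\in\pi)\Big)\ \text{ if }|I|\ge2. \tag{7}$$

The sum is over partitions $\pi$ of $I$ into at least two classes, and $\Psi^{(j)}$ is the $j$-th derivative of $\Psi$ at the origin.

**Lemma 18.** *No nonzero power series vanishes on the family of all components of the $t_i$, for $i\in I$, and of the $\lambda_J$, for $\emptyset\neq J\subseteq I$.*

*Proof.* The $\lambda_J$ do not involve the primes in $Q$, so it suffices to treat them alone.

By Dirichlet's theorem, we can assign to each pair $(J,b)$ two primes outside $Q$ that are congruent to $b$, with all these primes distinct. If $p$ is assigned to $(J,b)$, send $t_{i,p}$ to a new variable $u_p$ of weight $|J|$ for each $i\in J$. Send all other variables to zero.

The image of $p^{-s_J}$ then has weight $|J|^2$ if $p$ is assigned to $J$. Otherwise it is zero or has larger weight. So the terms of least weight in the two series indexed by $(J,b)$ are

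$$\frac{u_p^{|J|}}p+\frac{u_{p'}^{|J|}}{p'}\qquad\text{and}\qquad\Big(1-\frac1p\Big)u_p^{|J|}+\Big(1-\frac1{p'}\Big)u_{p'}^{|J|},$$

where $p,p'$ are the two assigned primes. Their determinant is $1/p-1/p'\ne0$, and different pairs $(J,b)$ use different variables. These initial forms are therefore algebraically independent. A power series relation would give a polynomial relation among them. ∎

From now on we treat the $\lambda_J$ in (7) as independent indeterminates.

### 5.2 Reduction to Mahler systems

Let $\mathbb K=\mathbb Q(t)$. A *relation* on a tuple $f$ of series is a row vector $\kappa$ over $\mathbb Q[t]$ with $\kappa f=0$. Equivalently, $\kappa(t_I)f_I=0$ for all $I$. Let $\operatorname{sp}(f)$ be the $\mathbb K$-space of column vectors annihilated by all relations on $f$.

Let $W$ be a $\mathbb K$-space of vectors of the same length as $v$. Choose a matrix $B$ over $\mathbb Q[t]$ whose columns are a basis of $W$, and fresh sorts $\xi$. Consider

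$$v^W=\mathcal G_0\,z^W+B\xi,\qquad z^W=(x,\Psi(v^W)). \tag{8}$$

This is a Mahler system. Indeed, write $\mathcal G_0=N(t)/\delta(t)$ with $\delta(0)=1$, and introduce unknowns $z'$ satisfying $z'=z^W+(1-\delta(t))z'$. Then $v^W=N(t)z'+B\xi$, and the system is well posed because $\Psi$ has no linear part. Define

$$\Xi(W)=\sum_{\alpha\neq0}\mathcal G_\alpha\operatorname{sp}(z^W),\qquad W^*=\sum_{\alpha\ne0}\mathcal G_\alpha\operatorname{sp}(z).$$

**The cut formula.** To compare (6) with (8), put $w_J=(\mathcal G(t_J,\lambda_J)-\mathcal G_0(t_J))z_J$, so that

$$v_J=\mathcal G_0(t_J)z_J+w_J.$$

Given a coloured set $I'$ and $m\ge0$, run recursion (7) on $I'\sqcup\{1,\dots,m\}$, with $\mathcal G_0$ in place of $\mathcal G$. Give the new point $j$ its own variables $\tau_j$ in place of $t_j$, and the initial value $(v,z)=(w_j,0)$. The resulting pair $(v,z)$ is a multilinear function $T_{I',m}(w_1,\dots,w_m)$. Its coefficients are rational in the $t_i$ and $\tau_j$.

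Unfolding (7), without unfolding the $w_J$, gives

$$(v_I,z_I)=\sum_{\{J_1,\dots,J_m\}}T_{I',m}(w_{J_1},\dots,w_{J_m})\Big|_{\tau_j=t_{J_j}}. \tag{9}$$

The sum is over all families of disjoint nonempty subsets of $I$, including the empty family, and $I'$ is the complement of their union.

The transforms of (8) are the values of the $T_{I',m}$ on columns of the matrices $B(\tau_j)$. Write $W(\tau_j)$ for $W$ with $t$ replaced by $\tau_j$. Then $\kappa$ is a relation on $(v^W,z^W)$ iff, for all $I'$ and $m$,

$$\kappa(t_{I'}\tau_1\cdots\tau_m)\,T_{I',m}\ \text{ vanishes on }\ W(\tau_1)\times\dots\times W(\tau_m). \tag{10}$$

**Lemma 19.** *If $\Xi(W)\subseteq W$, then every relation on $(v^W,z^W)$ is a relation on $(v,z)$.*

*Proof.* We show by induction on $|I|$ that $w_I$ lies in $W(t_I)$, after extension of scalars. The only term of (9) that involves $w_I$ has $I'=\emptyset$ and $m=1$, and its $z$-part is zero. By (10) and the induction hypothesis, every relation on $z^W$ therefore annihilates $z_I$. So $z_I$ lies in $\operatorname{sp}(z^W)(t_I)$, and $w_I$ lies in $\Xi(W)(t_I)\subseteq W(t_I)$.

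The lemma now follows from (9) and (10). ∎

**Lemma 20.** *If $W\subseteq W^*$, then every relation on $(v,z)$ is a relation on $(v^W,z^W)$.*

*Proof.* Let $\kappa$ be a relation on $(v,z)$. We verify (10) for $W^*$.

Take $I=I'\sqcup J_1\sqcup\dots\sqcup J_m$, with arbitrary nonempty coloured sets $J_j$. Choose exponents $\alpha_j\ne0$, and monomials $\beta_j$ in the $\lambda_J$ with $J\subsetneq J_j$. Multiply (9) by $\kappa(t_I)$ and extract the coefficient of $\prod_j\lambda_{J_j}^{\alpha_j}\beta_j$.

Every monomial of $w_J$ involves $\lambda_J$, and otherwise only variables indexed by proper subsets of $J$. So a monomial in (9) determines the family it comes from, as the maximal sets that index its variables. Only the family $\{J_1,\dots,J_m\}$ contributes, and we obtain

$$\kappa(t_I)\,T_{I',m}\Big(\mathcal G_{\alpha_1}(t_{J_1})\,[\beta_1]z_{J_1},\ \dots,\ \mathcal G_{\alpha_m}(t_{J_m})\,[\beta_m]z_{J_m}\Big)=0. \tag{11}$$

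The vector $[\beta]z_J$ has entries in $\mathbb Q(t_i:i\in J)$. Expand it in a basis of this field over $\mathbb Q(t_J)\cong\mathbb K$. By the definition of relations, the resulting coordinate vectors span $\operatorname{sp}(z)$ as $J$ and $\beta$ vary.

The sets $J_j$ are disjoint. Hence products of basis elements, one for each $j$, are linearly independent over the field generated by $t_{J_1},\dots,t_{J_m}$ and the $t_i$ with $i\in I'$. The coefficients of $\kappa T_{I',m}$ and of the $\mathcal G_{\alpha_j}(t_{J_j})$ lie in that field.

So (11) still holds when each $[\beta_j]z_{J_j}$ is replaced by any of its coordinate vectors. By multilinearity, this is (10) for $W^*$. ∎

**Lemma 21.** *The space $\Xi(W)$ is computable from $W$.*

*Proof.* For each $n$, consider the vectors $\kappa$ over $\mathbb K$ with $\kappa(t_I)z^W_I=0$ for all $|I|\le n$. This space is computable. Use $t_I$ in place of one of the $t_i$ as variables, clear denominators, and compare coefficients in the other variables.

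These spaces decrease with $n$ and stabilise at the span of the relations on $z^W$. We recognise the limit by testing a basis of polynomial vectors with Theorem 4. This gives $\operatorname{sp}(z^W)$.

Finally, a row over $\mathbb K$ annihilates $\Xi(W)$ iff it annihilates $(\mathcal G-\mathcal G_0)\operatorname{sp}(z^W)$. After clearing denominators, this is a finite linear system. ∎

*Proof of Theorem 2.* By Lemma 8 it suffices to decide whether $v_1=0$ in (6). Compute $W_0=0$ and $W_{j+1}=W_j+\Xi(W_j)$, until the chain stabilises at some $W$.

If $W_j\subseteq W^*$, Lemma 20 gives $\operatorname{sp}(z^{W_j})\subseteq\operatorname{sp}(z)$, and so $W_{j+1}\subseteq W^*$. Thus $\Xi(W)\subseteq W\subseteq W^*$. By Lemmas 19 and 20, systems (6) and (8) have the same relations. In particular, $v_1=0$ iff $v^W_1=0$, which Theorem 4 decides. ∎

The proof applies to any operators that are rational functions of $(t,\lambda)$ and vanish at the origin. One example is $\sum_{n\ge2}\mu(n)\psi_n/n$, obtained by inverting $\sum_{n\ge1}\psi_n/n$. It therefore also decides identities between symmetric functions defined by well-posed equations with the plethystic exponential and logarithm.

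## 6 Conclusions

Together with [5], our results decide three of the four classical equivalences for all strongly constructible species. They decide the fourth for bounded constructible species. Two questions remain.

**Unlabelled equivalence in general.** Specialising $p_n\mapsto x^n$ destroys the independence in Lemma 18, and new identities appear. One is Jacobi's identity

$$\prod_{n\ge1}(1+x^{2n-1})^8=\prod_{n\ge1}(1-x^{2n-1})^8+16x\prod_{n\ge1}(1+x^{2n})^8.$$

After clearing denominators, it is an unlabelled equivalence of strongly constructible species. A complete algorithm would thus have to account for identities between modular forms.

**Complexity.** The algorithm of §3 needs at most $k$ computations of linear relations between CDF series. In contrast, we have no bound on the size of the certificates of §4. An effective multiplicity estimate for nonlinear Mahler systems in several bases would remove the search.

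## References

1. R. Ait El Manssour, V. Cheval, M. Shirmohammadi, J. Worrell. Differential tree automata. arXiv:2407.08218.
2. F. Bergeron, G. Labelle, P. Leroux. *Combinatorial Species and Tree-like Structures*. Cambridge University Press, 1998.
3. F. Bergeron, C. Reutenauer. Combinatorial resolution of systems of differential equations III. *European J. Combin.* 11, 1990.
4. F. Bergeron, U. Sattler. Constructible differentially finite algebraic series in several variables. *Theoret. Comput. Sci.* 144, 1995.
5. L. Clemente. Weighted basic parallel processes and combinatorial enumeration. CONCUR 2024. arXiv:2407.03638.
6. R. M. Cohn. *Difference Algebra*. Interscience, 1965.
7. J. Denef, L. Lipshitz. Power series solutions of algebraic differential equations. *Math. Ann.* 267, 1984.
8. P. Flajolet, R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
9. A. Joyal. Une théorie combinatoire des séries formelles. *Adv. Math.* 42, 1981.
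10. G. Labelle. New combinatorial computational methods arising from pseudo-singletons. FPSAC 2008.
11. K. Nishioka. *Mahler Functions and Transcendence*. Lecture Notes in Mathematics 1631, 1996.
12. C. Pivoteau, B. Salvy, M. Soria. Algorithms for combinatorial structures: well-founded systems and Newton iterations. *J. Combin. Theory Ser. A* 119, 2012.
13. G. Pogudin, T. Scanlon, M. Wibmer. Solving difference equations in sequences: universality and undecidability. *Forum Math. Sigma* 8, 2020.
14. G. Pólya. Kombinatorische Anzahlbestimmungen für Gruppen, Graphen und chemische Verbindungen. *Acta Math.* 68, 1937.
15. R. Schäfke, M. F. Singer. Consistent systems of linear differential and difference equations. *J. Eur. Math. Soc.* 21, 2019.
16. H. Seidl. Deciding equivalence of finite tree automata. *SIAM J. Comput.* 19, 1990.
17. Y.-N. Yeh. The calculus of virtual species and K-species. In *Combinatoire énumérative*, Lecture Notes in Mathematics 1234, 1986.

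## A Additional material for §2

*Proof of Lemma 8.* We treat both statements together. For the second, read cycle indices for species and $\psi_n$ for the basic operators. In both cases, substitution of species is a continuous ring homomorphism that commutes with the operators. We write $\mathcal Ly$ for the list of all $\mathcal L_iy$. The zeroness algorithms of §3 and §4 take systems as input, so we may use them here.

**Basic species, sums and products.** Equation (2) presents $\mathsf{SET}$ and $\mathsf{CYC}$. The cycle index of a finite species is a polynomial in the $\psi_nx_j$. For sums and products, join the two systems and append a component.

**Composition without constant terms.** Let $y=\Phi(x,Y,\mathcal Ly)$ present $F(X,Y)$, and let $\sigma$ substitute $G$ for $Y$, where $G(0)=0$. Then

$$\sigma y=\Phi(x,G,\mathcal L\sigma y).$$

Replace $G$ by its own right-hand side, and join the two systems.

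**Well-posed systems.** Let $G=F(X,G)$ be well posed, and keep the notation above. Let $\Phi_F$ consist of the components of $\Phi$ that present $F$. Then

$$G=\Phi_F(x,G,u),\qquad u=\mathcal L\sigma y.$$

Since $\mathcal Ly$ has order at least two, $\partial_Y\Phi_F(0)$ is the Jacobian of $F$ at the origin, which is nilpotent. By Fact 5, $G=\Gamma(x,u)$ for a computable CDF tuple $\Gamma$. Substituting $\Gamma$ for $G$ in the equation for $\sigma y$ gives a system of the form (3).

**Cardinality restrictions.** Let the constraint be recognised by a homomorphism from $\mathbb N^d$ to a finite commutative monoid $H$. This grades the ring by $H$. Write $y=\sum_{a\in H}y^a$.

The multiples $na$ are ultimately periodic in $n$. We can therefore split the operators so that, on each index set $S$ and for each $a$, the value $na$ does not depend on $n\in S$. Each $\mathcal L_iy^a$ is then homogeneous.

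Introduce a variable $u_i^a$ of that degree for $\mathcal L_iy^a$, and replace the $i$-th argument of $\Phi$ by $\sum_au_i^a$. The component $y^b$ is obtained by keeping the monomials of degree $b$. This is a regular support restriction, so it is CDF by Fact 5. The restricted species is a sum of such components, plus possibly its constant term.

**Strong composition.** Write $G=c+G_+$ with $c$ constant. By the case without constant terms, it remains to present $F(X,c+Y)$ when $F$ is polynomial in $Y$. We treat one sort $Y$ at a time.

First find a bound $D$ on the degree of $F$ in $Y$, by testing the restrictions to degrees above $D=0,1,2,\dots$ for zeroness. Then apply the previous construction to the degree in $Y$, with $H=\{0,\dots,D,\infty\}$. Discard the components of degree $\infty$, on which the others do not depend.

In the remaining system $y=\Phi(x,Y,u)$, the right-hand side is polynomial in $Y$ and in the variables $u$ of positive degree. Each such variable stands for a single basic operator, applied to a component of smaller positive degree.

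The substitution $\sigma:Y\mapsto c+Y$ is defined on elements of bounded degree in $Y$, and it fixes those of degree zero. Write $\sigma y=\gamma+y'$, with $\gamma$ constant and $y'$ of positive order. A basic operator multiplies a constant by $1/n$, $\varphi(n)/n$ or $1$. Hence $\gamma$ is computable by induction on the degree in $Y$, and it vanishes on components of degree zero. Finally,

$$y'=\Phi(x,\ c+Y,\ \mathcal L\gamma+\mathcal Ly')-\gamma.$$

Nonzero constants are added only to variables in which $\Phi$ is polynomial. The new right-hand side is therefore CDF by Fact 5, and it vanishes at the origin.

Each construction preserves finiteness of the index sets, which proves the second statement as well. ∎
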